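\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\allowdisplaybreaks
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\GG}{\langle\tfrac{\alpha_s}{\pi}G^2\rangle}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{Leptonic decay of the Upsilon(1S) meson with the complete
next-to-leading order gluon condensate correction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We complete the next-to-leading order QCD correction to the gluon
condensate contribution to the leptonic width and the mass of the
$\Upsilon(1S)$. The missing ultrasoft loop amounts to the
state-independent factor $1+21\alpha_s/(8\pi)$. We also prove that, for
any chromoelectric correlator that decays monotonically, the ratio of the
non-perturbative shifts of width and mass lies in a narrow interval, to all
orders in the expansion of this correlator in local condensates.
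\end{abstract}

\maketitle

In the bottomonium ground state the quarks move slowly and stay close to
each other, so that much of the dynamics can be treated at weak coupling.
The small velocity $v\sim\alpha_s$ separates the hard scale $m_b$ from the
soft scale $m_bv$ and the ultrasoft scale $m_bv^2$. Once the first two are
integrated out, one arrives at potential non-relativistic QCD
(PNRQCD)~\cite{PS,BPSV}, in which colour-singlet and colour-octet $b\bar b$
pairs interact with gluons of long wavelength. If the strong interaction
scale $\Lambda$ lies below $m_bv^2$, it enters through power corrections
proportional to vacuum condensates~\cite{Vol,Leu}.

The leptonic decay is sensitive to all of these scales. Its rate is
\begin{equation}
\Gamma=\frac{4\pi\alpha^2}{9m_b^2}\,|\psi_1(0)|^2\,c_v^2\,
\big[1+{\cal O}(v^2)\big]\,,
\end{equation}
where $m_b$ is the pole mass, $\psi_1(0)$ the wave function at the origin
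and $c_v=1-8\alpha_s/(3\pi)+\ldots$ the matching coefficient of the vector
current. We separate the perturbative parts of the width and the mass
according to
\begin{equation}
\Gamma=\Gamma_{\rm p}\,(1+\delta)\,,\qquad
M_{\Upsilon(1S)}=M_{\rm p}+\delta M\,.
\label{eq:def}
\end{equation}
Beneke {\it et al.}~\cite{BKM} computed $\Gamma_{\rm p}$ to third order and
found $[1.08\pm0.05(\alpha_s){}^{+0.01}_{-0.20}(\mu)]$~keV. Charm-mass
effects raise the result by $1$--$4\%$~\cite{Egner}, and the three-loop
coefficient $c_v$ has since been confirmed and extended~\cite{Feng}. The
measured width is $1.340(18)$~keV, and lattice QCD gives
$1.292(37)(3)$~keV~\cite{HPQCD}.

Much less is known about $\delta$. At leading order (LO) the gluon
condensate term~\cite{Vol,Pin} is proportional to $\alpha_s^{-6}$, and the
estimates of Ref.~\cite{BKM} range from $0.06$ to $2.2$~keV, depending
mainly on the choice of the coupling. That paper also relates $\delta$ to
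$\delta M$, but points out that condensates of dimension six~\cite{Pin} can
invalidate the relation. The most advanced analysis is due to
Rauh~\cite{Rauh}, who obtained the LO terms through dimension eight and the
potential part of the next-to-leading order (NLO) correction at dimension
four. The ultrasoft part was left open there and, to our knowledge, has
remained so.

In this Letter we supply the ultrasoft part, and we replace the relation
between $\delta$ and $\delta M$ by a two-sided bound that does not rely on
the convergence of the condensate expansion. The perturbative series for
$\Gamma_{\rm p}$ is taken over unchanged. The ingredient that makes the
first step possible is the short-distance expansion of the gluon
field-strength correlator computed by Braun, Chetyrkin and
Kniehl~\cite{BCK}.

At second order in the chromoelectric dipole interaction the singlet
Hamiltonian $H_s$ acquires the self-energy~\cite{Vol,Bal,BPSV}
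\begin{align}
\Sigma(E)&=-\int_0^\infty\! dt\;\cE(t)\;r^i\,e^{-t(H_o-E)}\,r^i\,,
\label{eq:Sigma}\\
\cE(t)&=\frac{1}{18}\,\av{g_sE_i^a(t)\,\phi_{ab}(t,0)\,g_sE_i^b(0)}\,.
\end{align}
Here $H_{s,o}=\mathbf p^2/m_b+V_{s,o}$, $t$ is imaginary time, and $\phi$ is
the adjoint Wilson line. Apart from the dipole vertices, ultrasoft gluons
couple at this order only to the total colour charge of the octet. This
coupling commutes with $H_o$ and generates $\phi$. Hence all ultrasoft loops
are contained in $\cE(t)$, and they factorize from the Coulomb dynamics.

Corrections to the form of Eq.~(\ref{eq:Sigma}) begin beyond NLO, in
agreement with the power counting of Ref.~\cite{Rauh}. The dipole coupling
is not renormalized at ${\cal O}(\alpha_s)$~\cite{BGSV}. The chromomagnetic
couplings are suppressed by $v$ and do not interfere with the electric one,
because $\av{E_iB_j}=0$. An additional ultrasoft gluon exchanged between
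dipole vertices costs a factor $\alpha_sv^2$.

Since $t\sim1/(m_bv^2)\ll1/\Lambda$, the correlator can be expanded in local
operators. In the notation of Ref.~\cite{BCK} we have
$\cE=-\Pi_{\parallel\perp}/6$. Eq.~(2.5) and Sec.~4 of that reference give,
for the part $\cE_{\rm np}$ that remains after the perturbative term is
removed,
\begin{align}
\cE_{\rm np}(t)={}&-\frac{\pi^2}{18}\bigg\{\GG
\Big[1+\frac{21}{8}\frac{\alpha_s}{\pi}+{\cal O}(\alpha_s^2)\Big]
\nonumber\\
&+\frac43\Big(\frac{\alpha_s}{\pi}\Big)^2(1+6L_t)
\sum_q\av{m_q\bar qq}\bigg\}
\label{eq:OPE}
\end{align}
at dimension four. The operators and $\alpha_s\equiv\alpha_s(\mu)$ are
defined in the $\overline{\rm MS}$ scheme, and
$L_t=\ln(\mu te^{\gamma_E}/2)$. The one-loop coefficient of the gluon
condensate does not depend on $t$, so it can be taken out of the integral in
Eq.~(\ref{eq:Sigma}). For the condensate contribution to the Green function
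$G(E)=\av{\mathbf 0|(H_s+\Sigma-E)^{-1}|\mathbf 0}$ this gives
\begin{equation}
\delta G^{\rm us}(E)=\frac{21\alpha_s}{8\pi}\,\delta G^{\rm LO}(E)\,.
\label{eq:us}
\end{equation}
The relation holds for every $E$ and to all orders in $\alpha_s/v$. It
therefore applies to the masses and widths of all weakly coupled $S$-wave
states, and to the moments in non-relativistic sum rules.

Eq.~(\ref{eq:us}) can be tested in full QCD. The coefficient
$C_1+(\alpha_s/\pi)C_2$ of the gluon condensate in the heavy-quark vector
correlator is known at two loops as a function of $z=q^2/(4m_b^2)$. For
$z\to1$, Eqs.~(4) and (18) of Ref.~\cite{Broad} read
\begin{align}
C_1&=-\frac{\pi}{32}\,(1-z)^{-5/2}\,\big[1+{\cal O}(1-z)\big]\,,\nonumber\\
C_2&=-\frac{197\pi^2}{2304(1-z)^3}+\frac{65\pi}{768(1-z)^{5/2}}+\ldots\,,
\end{align}
which corresponds to the relative correction
\begin{equation}
\frac{197}{72}\frac{\alpha_s}{\sqrt{1-z}}
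-\frac{65}{24}\frac{\alpha_s}{\pi}\,.
\label{eq:check}
\end{equation}
The first term is a single Coulomb exchange (see Appendix~A). In the
effective theory the second must be the sum of the hard correction from
$c_v^2$ and the ultrasoft correction, and indeed
\begin{equation}
-\frac{16}{3}+\frac{21}{8}=-\frac{65}{24}\,.
\end{equation}
Thus the constant in Eq.~(\ref{eq:us}) is confirmed by a calculation that
uses neither the multipole expansion nor the correlator $\cE$.

We now specialize to the $1S$ state. Lengths are measured in units of
$r_B=2/(m_bC_F\alpha_s)$ and energies in units of
$E_B=m_b(C_F\alpha_s)^2/4$, with $C_F=4/3$. Let $\psi$ and $E_1$ be the
ground state and energy of $H_s$, and let $\av{A}=\int d^3r\,\psi^2A$. We
define two radial functions $q_\tau$ and $w$ by
\begin{align}
e^{-\tau(H_o-E_1)}\,r^i\psi&=r^i\,q_\tau\,\psi\,,\\
(H_s-E_1)\,w\psi&=\frac{\delta^3(\mathbf r)}{\psi(0)}-\psi\,,
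\qquad\av{w}=0\,.
\label{eq:w}
\end{align}
The mass shift is the expectation value of $\Sigma(E_1)$. The residue of
$G(E)$ at the pole equals the derivative of the energy with respect to the
strength $c$ of an auxiliary potential $c\,\delta^3(\mathbf r)$. This
potential changes $\psi$ by $-c\,\psi(0)^2w\psi$ and $E_1$ by
$c\,\psi(0)^2$. To first order in $\Sigma$ we therefore obtain
\begin{align}
\delta M&=-\frac{r_B^2}{E_B}\int_0^\infty\!d\tau\,
\cE_{\rm np}(\tau/E_B)\,f(\tau)\,,\nonumber\\
\delta&=-\frac{r_B^2}{E_B^2}\int_0^\infty\!d\tau\,
\cE_{\rm np}(\tau/E_B)\,g(\tau)\,,
\label{eq:master}
\end{align}
with the kernels
\begin{equation}
f(\tau)=\av{r^2q_\tau}\,,\qquad
g(\tau)=\tau f(\tau)-2\av{r^2w\,q_\tau}\,.
\label{eq:fg}
\end{equation}
The hard coefficient $c_v$ cancels in $\delta$.

For the gluon condensate we need only the integrals $I_f$ and $I_g$ of the
kernels over $\tau$. They are evaluated in Appendix~A, including the
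one-loop potentials. This part was first computed in Ref.~\cite{Rauh}, and
we rederive it by a different method. Adding Eq.~(\ref{eq:us}), we find the
complete NLO results
\begin{align}
\delta={}&17.542\,\pi^2K\,\Big\{1+\frac{21\alpha_s}{8\pi}\nonumber\\
&-\frac{\alpha_s}{4\pi}\big[6a_1+12\beta_0(L+0.5472)\big]\Big\}
\label{eq:delta}\\
={}&17.542\,\pi^2K\,\big\{1+\alpha_s(0.836_{\rm us}-7.166_{\rm pot}
\nonumber\\
&\qquad\qquad\qquad-7.958\,L)\big\}\,,\nonumber\\
\delta M={}&\frac{624\pi^2}{425}\,m_b(C_F\alpha_s)^2K\,
\Big\{1+\frac{21\alpha_s}{8\pi}\nonumber\\
&-\frac{\alpha_s}{4\pi}\big[4a_1+8\beta_0(L+0.5109)\big]\Big\}\,,
\label{eq:dM}
\end{align}
where
\begin{equation}
K=\frac{\GG}{m_b^4(C_F\alpha_s)^6}\,,\qquad
L=\ln\frac{\mu}{m_bC_F\alpha_s}\,,
\end{equation}
$a_1=31/3-10n_l/9$ and $\beta_0=11-2n_l/3$. The second form of
Eq.~(\ref{eq:delta}) refers to $n_l=4$ light flavours, and the subscripts
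mark the ultrasoft and potential constants.

The numbers $0.5472$ and $0.5109$ are close to each other, so that $\delta$
and $\delta M$ call for almost the same scale. This is a property of the
relative correction defined in Eq.~(\ref{eq:def}). If the product
$\Gamma_{\rm p}\delta$ is expanded instead, the NLO coefficient also
contains the term $-2.003+3.979L$ of $\Gamma_{\rm p}$~\cite{BKM}. At
$\mu=1.2$~GeV this term alone is a correction of $-210\%$. Since
$\Gamma_{\rm p}$ is known to third order, we keep it as a factor.

\begin{table}[t]
\caption{\label{tab}The gluon condensate corrections for
$\GG=0.012$~GeV$^4$ and the limits in Eq.~(\ref{eq:bound}). The rows
``potential'' and ``ultrasoft'' are the NLO corrections to $\delta$
relative to LO.}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\mu$ [GeV] & 1.0 & 1.2 & 1.5\\
$\alpha_s(\mu)$ & 0.469 & 0.408 & 0.354\\ \hline
$\delta$ (LO) & 0.060 & 0.138 & 0.323\\
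potential & $+0.83$ & $-0.33$ & $-1.31$\\
ultrasoft & $+0.39$ & $+0.34$ & $+0.30$\\
$\delta$ (NLO) & 0.133 & 0.140 & $-0.005$\\
$\delta M$ (NLO) [MeV] & 19.5 & 20.2 & 14.5\\ \hline
$R_{\min}$ [GeV$^{-1}$] & 5.3 & 4.9 & 4.3\\
$R_{\max}$ [GeV$^{-1}$] & 7.4 & 6.7 & 5.4
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} shows the results for the parameters of Ref.~\cite{BKM},
namely $m_b=4.911$~GeV, $n_l=4$ and four-loop running from
$\alpha_s(3.5\,\mbox{GeV})=0.2411$. At $\mu=1.2$~GeV, the scale adopted for
the mass in Ref.~\cite{Rauh}, the new ultrasoft term is $34\%$ of LO. It
cancels the potential correction to $\delta$, and it reverses the sign of
the NLO correction to $\delta M$. As a function of $\mu$ the NLO result has
a maximum $\delta\approx0.145$ close to this scale.

The stable region is narrow, however, and at $1.5$~GeV the expansion has
already failed. Moreover, the constant in the two-loop term of
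Eq.~(\ref{eq:OPE}) is $44.0\,(\alpha_s/\pi)^2\approx0.7$~\cite{BCK}, and the
other contributions of that order are unknown. We therefore assign an
uncertainty of $100\%$ to $\delta$. With $\GG=0.012$~GeV$^4$~\cite{SVZ} the
prediction through dimension four is
\begin{equation}
\Gamma=[1.23\pm0.05(\alpha_s){}^{+0.01}_{-0.20}(\mu)\pm0.15({\rm np})]
~\mbox{keV}\,,
\label{eq:final}
\end{equation}
where the first two errors are those of $\Gamma_{\rm p}$. The power
correction of $0.15$~keV scales linearly with the condensate. The value
$0.021$~GeV$^4$, obtained from a two-loop sum-rule fit in Ref.~\cite{Broad},
would give $1.34$~keV. In view of the errors, the closeness of this number
to the measurement is accidental.

The quark condensate in Eq.~(\ref{eq:OPE}) is included by the replacement
\begin{align}
\GG\to\GG+{}&\frac43\Big(\frac{\alpha_s}{\pi}\Big)^2
\Big[1+6\ln\frac{\mu}{2E_B}+6b\Big]\nonumber\\
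&\times\sum_q\av{m_q\bar qq}
\end{align}
in the LO terms. Here $b=b_f$ for the mass and $b=b_g$ for the width are the
averages of $\ln(\tau e^{\gamma_E})$ with the weights $f$ and $g$. In
Appendix~B we show that $-0.6<b_f\le b_g<0.4$. For
$|\sum_q\av{m_q\bar qq}|\le2\times10^{-3}$~GeV$^4$ the effect at
$\mu=1.2$~GeV is below $3\%$ of the gluon condensate term.

Operators of higher dimension are a more serious concern, because $E_B$ is
not much larger than $\Lambda$~\cite{Pin,Rauh}. Eq.~(\ref{eq:master}) sums
all those that arise from the two-dipole term, and it remains valid for
$\Lambda\sim E_B$. In that regime the mass shift has been studied with
specific forms of the correlator~\cite{Gro,Bal,STY}. For the ratio
$\delta/\delta M$ the form turns out to matter little.

We assume that $V_s$ is increasing and that $V_s'/r$ and $V_o-V_s$ are
non-increasing. This is true for the Coulomb potentials, and it leaves room
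for a running coupling. Appendix~B proves that $g(\tau)/f(\tau)$ is then an
increasing function. It follows that, {\it if $\cE_{\rm np}(t)$ does not
change sign and its modulus does not increase with $t$},
\begin{equation}
R_{\min}\equiv\frac{g(0)}{E_Bf(0)}\;\le\;\frac{\delta}{\delta M}\;\le\;
\frac{I_g}{E_BI_f}\equiv R_{\max}\,.
\label{eq:bound}
\end{equation}
Both limits are sharp. They are approached for vanishing and for infinite
correlation time, respectively. From Appendix~A, their NLO expansions are
\begin{align}
R_{\min}&=\frac{11}{6E_B}
\Big\{1-\frac{\alpha_s}{2\pi}\big[a_1+2\beta_0(L+0.4657)\big]\Big\}\,,
\nonumber\\
R_{\max}&=\frac{2.9869}{E_B}
\Big\{1-\frac{\alpha_s}{2\pi}\big[a_1+2\beta_0(L+0.6197)\big]\Big\}\,.
\label{eq:R}
\end{align}
The relation used in Ref.~\cite{BKM} is the LO term of $R_{\max}$. Whatever
their individual size, the higher condensates together can only lower it,
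and by at most $39\%$. The normalization of the correlator drops out of the
ratio, and with it the ultrasoft factor and the large two-loop constant
mentioned above.

The condition on $\cE_{\rm np}$ is a hypothesis that we cannot derive from
QCD. It is satisfied by exponential and Gaussian correlators with any
correlation time. It also agrees with the estimate of Ref.~\cite{Pin}, in
which the term of dimension six has the opposite sign to that of dimension
four.

At $\mu=1.2$~GeV the bound reads
$4.9\le(\delta/\delta M)\,\mbox{GeV}\le6.7$. The central value
$\delta M=105$~MeV of Ref.~\cite{BKM} then implies a shift of the width by
$0.56$--$0.76$~keV, compared with $1.28$~keV in that paper. Conversely, the
value $\delta=0.24$ needed to reach the measured width corresponds to
$\delta M=36$--$49$~MeV. The central value $M_{\rm p}=9425$~MeV of
Ref.~\cite{Rauh}, which is based on a larger bottom mass, leaves
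$\delta M=35$~MeV. The error of $M_{\rm p}$ is at present too large to
turn this agreement into a test.

To summarize, the leading power correction to the leptonic width and the
mass of the $\Upsilon(1S)$ is now known completely at NLO. The ultrasoft
contribution is a universal factor, which also explains the threshold
behaviour of the two-loop condensate coefficient in full QCD. Relative to
the third-order perturbative width, the correction is about $+14\%$ for the
standard value of the condensate, with a large uncertainty. For a
monotonically decaying correlator, the shift of the mass determines that of
the width to within a factor $1.63$ at LO, even when the condensate
expansion does not converge. A precise prediction will require the next
order in $\alpha_s$ or a non-perturbative determination of $\cE(t)$.

\section*{Appendix A: Coulomb matrix elements}

In our units $H_s=-\nabla^2-2/r$, $H_o=-\nabla^2+2\eta/r$ with $\eta=1/8$,
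$E_1=-1$ and $\psi=e^{-r}/\sqrt\pi$. For a radial function $A$ we have
$(H_s+1)A\psi=\psi\,\cS A$ and $(H_o+1)r^iA\psi=r^i\psi\,\cL A$, where
\begin{align}
\cS&=-\partial_r^2+\Big(2-\frac2r\Big)\partial_r\,,\nonumber\\
\cL&=-\partial_r^2+\Big(2-\frac4r\Big)\partial_r+\frac{4+2\eta}{r}\,.
\end{align}
Thus $q_\tau=e^{-\tau\cL}1$. With $\ell=\ln2r+\gamma_E$, the solution of
Eq.~(\ref{eq:w}) is $w=(1/r-2\ell+5-2r)/4$. Averages of powers and
logarithms follow from $\av{r^\sigma}=\Gamma(\sigma+3)/2^{\sigma+1}$ and its
derivatives. By substitution one verifies
\begin{align}
u&\equiv\cL^{-1}1=\frac{64+68r}{425}\,,\nonumber\\
u_2&\equiv\cL^{-1}u=\frac{19328}{350625}\Big(r+\frac{16}{17}\Big)
+\frac{16r^2}{825}\,.
\end{align}
This gives $f(0)=3$, $g(0)=11/2$ and
\begin{align}
I_f&=\av{r^2u}=\frac{702}{425}\,,\nonumber\\
I_g&=\av{r^2u^2}-2\av{r^2wu}=\frac{1782291}{361250}\,.
\end{align}
Inserted into Eq.~(\ref{eq:master}), these values reproduce the known LO
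terms of Eqs.~(\ref{eq:delta}) and (\ref{eq:dM}). We also need the solution
of $\cS p=r^2u-I_f$ with $\av p=0$,
\begin{equation}
p=\frac{1}{425}\Big(-\frac{3339}{4}+117r^2+39r^3+\frac{17}{2}r^4\Big)\,,
\end{equation}
which satisfies $p(0)=\av{r^2wu}$.

At one loop both potentials are multiplied by
$1+\alpha_s(a_1+2\beta_0L)/(4\pi)+\kappa\ell$, with
$\kappa=\beta_0\alpha_s/(2\pi)$. The constant only rescales the coupling in
$\delta M\propto\alpha_s^{-4}$ and $\delta\propto\alpha_s^{-6}$. The term
$\kappa\ell$ shifts $E_1$ by $-2\kappa$ and $\psi$ by $\kappa h\psi$, where
$\cS h=2\ell/r-2$ and $\av h=0$. It changes $H_{s,o}-E_1$ by
$\kappa D_{s,o}$, with
\begin{equation}
D_s=2-\frac{2\ell}{r}\,,\qquad D_o=2+\frac{2\eta\ell}{r}\,.
\end{equation}
Denoting $d/d\kappa$ at $\kappa=0$ by a dot, we have
\begin{equation}
\dot I_f=2\av{r^2uh}-\av{r^2u^2D_o}\,.
\label{eq:Ifdot}
\end{equation}

For $\dot I_g$ we use $\rho I_g=\partial_cI_f$, where $\rho=\psi(0)^2$ and
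$\dot\rho=2\rho\,h(0)$. The mixed derivative $\Psi=\partial_c\dot\psi$ of
the normalized state obeys $\av{\psi|\Psi}=\rho\av{wh}$ and
\begin{equation}
(H_s+1)\Psi=\big[\rho D_sw-(\delta^3(\mathbf r)-\rho)h+\dot\rho\big]\psi\,.
\end{equation}
It enters $\partial_c\dot I_f$ through twice its overlap with
$r^2u\psi=(H_s+1)p\psi+I_f\psi$. This overlap equals
\begin{equation}
\rho\big[\av{pwD_s}-p(0)h(0)+\av{ph}+I_f\av{wh}\big]\,.
\end{equation}
The other terms come from the first-order changes of the states and from the
expansion of the octet resolvent. With $\tilde w=\cL^{-1}w$ they add up to
\begin{align}
2\rho\big[&-\av{r^2\tilde wh}+\av{r^2\tilde wuD_o}+\av{r^2u_2h}\nonumber\\
&-\av{r^2u_2uD_o}+h(0)\av{r^2u^2}\big]\,.
\end{align}
Subtracting $\dot\rho I_g$ and dividing by $2\rho$, we obtain
\begin{align}
\tfrac12\dot I_g={}&p(0)h(0)+\av{pwD_s}+\av{ph}+I_f\av{wh}\nonumber\\
&-\av{r^2\tilde wh}+\av{r^2\tilde wuD_o}\nonumber\\
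&+\av{r^2u_2h}-\av{r^2u_2uD_o}\,.
\label{eq:Igdot}
\end{align}

The terms containing $h$ or $\tilde w$ are evaluated with Laguerre
polynomials of argument $2r$, for which $\cS L_n^{(1)}=(2n/r)L_n^{(1)}$ and
$\cL L_s^{(3)}=(2/r)(s+2+\eta)L_s^{(3)}$. From $1/(2r)=\sum_{n\ge0}
L_n^{(1)}/(n+1)$ and $\ell=1-\sum_{n\ge1}L_n^{(1)}/[n(n+1)]$ we find
\begin{align}
h&=-\sum_{n\ge2}\frac{L_n^{(1)}}{n^2(n+1)}\,,\nonumber\\
w&=\frac34\big(L_0^{(1)}+L_1^{(1)}\big)+\sum_{n\ge2}\frac{L_n^{(1)}}{2n}\,.
\end{align}
It follows that $h(0)=1-\pi^2/6$ and $\av{wh}=11/16-\zeta_3/2$. For
$k=2,3,4$ the averages $\av{r^kh}$ are $-2/3$, $-289/96$ and $-2201/160$.

Define $[A]_s$ by $2rA=\sum_s[A]_sL_s^{(3)}$, and let
$N_s=(s+1)(s+2)(s+3)$. Orthogonality gives
\begin{equation}
\av{r^2A\,\cL^{-1}B}=\frac1{32}\sum_{s\ge0}
\frac{N_s[A]_s[B]_s}{s+2+\eta}\,.
\label{eq:sum}
\end{equation}
If $A=\sum_nA_nL_n^{(1)}/(n+1)$ and $A_{-1}=0$, the recurrence relations
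yield
\begin{equation}
[A]_s=-A_{s-1}+4A_s-6A_{s+1}+4A_{s+2}-A_{s+3}\,.
\label{eq:diff}
\end{equation}
For the last column below we use instead
$\ell=11/6-6\sum_{s\ge1}L_s^{(3)}/(sN_s)$. With $n_s=(s-1)sN_s$ and
$\sigma_s=\sum_{j=s-1}^{s+3}1/j$, the coefficients are
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
s&[w]_s&[h]_s&[u\ell/r]_s\\ \hline
0&-\frac{11}{3}&-\frac89&\frac{2404}{1275}\\
1&\frac{67}{24}&\frac{161}{144}&-\frac{29}{51}\\
2&-\frac35&-\frac{163}{300}&\frac{36}{2125}\\
\ge3&-\frac{12}{n_s}&\frac{24\sigma_s}{n_s}&\frac{96(25-8s)}{425\,n_s}
\end{array}
\end{equation}
The terms of the required sums decrease at least as $s^{-8}$. We find
$\av{r^2\tilde wh}=1.18421$ and $\av{r\tilde wu\ell}=-0.99561$, while
$\av{r^2\tilde wu}=\av{r^2wu_2}=-1.39306$ is elementary. In the order of
Eqs.~(\ref{eq:Ifdot}) and (\ref{eq:Igdot}), the results are
\begin{align}
\dot I_f={}&-1.16412-2.21137=-4\times0.5109\,I_f\,,\nonumber\\
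\tfrac12\dot I_g={}&1.26673-2.64943-0.73490+0.14283\nonumber\\
&-1.18421-3.03502-0.46732-1.43729\nonumber\\
={}&-3\times0.5472\,I_g\,.
\end{align}
This gives Eqs.~(\ref{eq:delta}) and (\ref{eq:dM}) and the expansion of
$R_{\max}$. As a check, we may replace $\ell$ by $1$, so that $h=3/2-r$.
Eqs.~(\ref{eq:Ifdot}) and (\ref{eq:Igdot}) then give $-4I_f$ and $-3I_g$, as
required by scaling.

At $\tau=0$ the octet resolvent is absent, and $\dot f(0)=2\av{r^2h}=-4/3$.
For $\frac12\dot g(0)$ only the first five terms of Eq.~(\ref{eq:Igdot})
remain, with $\tilde w\to w$, $I_f\to3$ and $p\to r^3/6+r^2/2-11/4$. Their
values are
\begin{align}
\tfrac12\dot g(0)={}&1.77357-3.40490-0.83507\nonumber\\
&+0.25941-1.57651=-3.78350\,.
\end{align}
Hence $\dot g(0)/g(0)-\dot f(0)/f(0)=-2\times0.4657$, which is the constant
in $R_{\min}$.

Finally, we derive the first term of Eq.~(\ref{eq:check}). For general
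$E<0$ we measure $r$ in units of $(-m_bE)^{-1/2}$ and set
$\lambda=C_F\alpha_s/(2\sqrt{1-z})$. The singlet Green function with one
point at the origin is proportional to $e^{-r}A$ with
$A_n=(n+1)/(n+1-\lambda)$. Then $\delta G^{\rm LO}$ is proportional to
Eq.~(\ref{eq:sum}) with $B=A$ and $\eta\to\eta\lambda$. By
Eq.~(\ref{eq:diff}), $[A]_0=1+25\lambda/12+{\cal O}(\lambda^2)$, and all
other $[A]_s$ are ${\cal O}(\lambda)$. The relative correction is
$(25/6-\eta/2)\lambda=197\lambda/48$, in agreement with
Eq.~(\ref{eq:check}).

\section*{\boldmath Appendix B: Monotonicity of $g/f$}

We consider potentials with the properties stated before
Eq.~(\ref{eq:bound}) and at most Coulomb singularities at the origin. We
suppose that $\psi$ decays exponentially and that $H_o-E_1$ has a positive
lower bound. Then $q_\tau=e^{-\tau\cL}1$ with
\begin{align}
\cL&=-\partial_r^2-\Big(\frac4r-2ry\Big)\partial_r+k\,,\nonumber\\
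k&=V_o-V_s+2y\,,\qquad y=-\frac{\psi'}{r\psi}\,.
\end{align}

(i) {\it The function $w$ is decreasing.} Integrating Eq.~(\ref{eq:w}) from
$r$ to infinity gives $r^2\psi^2w'=-\int_r^\infty ds\,s^2\psi^2<0$.

(ii) {\it The function $k$ is non-increasing.} It suffices to show
$y'\le0$. Statements of this type are known from the study of level
ordering~\cite{GM}, and we include the short argument. The function
$r^2\psi'$ vanishes at both ends of the half-line. Its derivative
$r^2(V_s-E_1)\psi$ changes sign once, from negative to positive. Hence
$y>0$. The Schr\"odinger equation reads $ry'=r^2y^2-3y-V_s+E_1$, and its
derivative is
\begin{equation}
F'=r^4\psi^2\Big(2y^2-\frac{V_s'}{r}\Big)\,,\qquad F=r^4\psi^2y'\,.
\end{equation}
The function $F$ vanishes at $0$ and at infinity. If it were positive
somewhere, there would be a point with $F>0$ and $F'>0$. As long as $F>0$,
the bracket is increasing, so $F$ would keep growing beyond that point. This
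is a contradiction.

(iii) {\it The rate $\theta_\tau=-\partial_\tau\ln q_\tau$ is non-increasing
in $r$.} A positive kernel ${\cal K}$ is called totally positive of order
two if $\det[{\cal K}(r_i,r'_j)]\ge0$ for $r_1<r_2$ and $r'_1<r'_2$. Heat
kernels in one dimension have this property~\cite{KM}, which can be seen
here as follows. Up to positive factors that depend on a single variable,
the free radial $P$-wave kernel is $I_{3/2}(rr'/2\tau)$. This is a series in
powers of $rr'$ with positive coefficients, so the determinant is
non-negative by the Cauchy--Binet formula. The property survives
multiplication by positive functions of $r$ or $r'$, composition and limits.
By the Trotter formula it holds for the kernel ${\cal K}$ of
$e^{-\tau\cL}$. Since $\cL1=k$, we have
$\theta_\tau=({\cal K}k)/({\cal K}1)$. For $r_1<r_2$ the difference
$\theta_\tau(r_1)-\theta_\tau(r_2)$ is a positive multiple of
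\begin{equation}
\int_{r'_1<r'_2}\!dr'_1dr'_2\,\det[{\cal K}(r_i,r'_j)]\,
\big[k(r'_1)-k(r'_2)\big]\,,
\end{equation}
which is non-negative by (ii).

Now let a bar denote the average with the positive weight
$r^2q_\tau\psi^2d^3r$. By Eq.~(\ref{eq:fg}), $g/f=\tau-2\overline w$, and
therefore
\begin{equation}
\frac{d}{d\tau}\frac gf=1+2\big(\overline{w\theta_\tau}
-\overline w\;\overline{\theta_\tau}\big)\ge1\,.
\end{equation}
The covariance is non-negative because both functions are non-increasing.

By Eq.~(\ref{eq:master}), $E_B\,\delta/\delta M$ is the average of $g/f$
with the weight $|\cE_{\rm np}|f\,d\tau$. It cannot be smaller than
$g(0)/f(0)$. With respect to the weight $f\,d\tau$, the non-increasing
function $|\cE_{\rm np}|$ and the increasing function $g/f$ have a
non-positive covariance. The average therefore cannot exceed $I_g/I_f$. This
proves Eq.~(\ref{eq:bound}).

The same monotonicity implies $b_f\le b_g$. If we write
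$f=\int d\nu(\Delta)\,e^{-\tau\Delta}$ with the positive spectral measure
$\nu$ of $H_o-E_1$, then $b_f$ is the average of $-\ln\Delta$ with the
weight $d\nu/\Delta$. For the Coulomb problem, Jensen's inequality gives
$b_f\ge\ln(I_f/3)>-0.6$. It also gives
$b_g\le\gamma_E+\ln(\int\!d\tau\,\tau g/I_g)<0.4$, where we used
$\int\!d\tau\,\tau g=2\av{r^2uu_2}-2\av{r^2wu_2}=4.099$.

\end{document}
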